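# WILLIAMS DECOMPOSITIONS FOR GENERAL MARKOV PROCESSES

Claude

*Autonomous unpublished manuscript*

We extend the path decomposition of Kersting and Memişoğlu from Markov chains and harmonic functions to all Borel right processes and all excessive functions. No assumptions on jumps, regularity or duality are made. The path after the maximum is identified as a limit of elementary conditionings, whose existence is part of the result. We also prove a converse, and apply the decomposition to Lévy processes.

**1. Introduction and main results.** Williams (1974) built a Brownian motion with negative drift from two pieces: a Brownian motion with the opposite drift, run up to an independent exponential level, and a motion conditioned to stay below that level. Kersting and Memişoğlu (2004) found the mechanism behind this construction in discrete time. Their main result reads as follows.

THEOREM 1 (Decomposition of a Markov chain). *Let $h\ge0$ be harmonic for a transition kernel $P$, with $h(o)>0$. Run the $h$-transformed chain $\hat X$ from $o$, and draw an independent $Y$ with $\mathbb P(Y>y)=h(o)/y$ for $y\ge h(o)$. Let $T$ be the time of the last strict record of $h(\hat X)$ not exceeding $Y$. If $T<\infty$, replace the path after $T$ by a $P$-chain conditioned never to leave $\{h\le h(\hat X_T)\}$. The result is a $P$-chain started at $o$.*

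In continuous time this statement does not make sense as it stands. The conditioning event typically has probability zero, the maximum may be a left limit only, and either process may jump at time $T$.

The known results deal with these difficulties in special classes. One-dimensional diffusions are treated by Williams (1974) and Fitzsimmons (2013), and Lévy processes by Bertoin (1993), Chaumont (1996) and Chaumont and Doney (2005). Kyprianou, Motala and Rivero (2023) decompose self-similar processes in $\mathbb R^d$ under regularity, duality and absolute continuity assumptions. Nikeghbali and Yor (2006) study local martingales with continuous supremum, and Kardaras (2015) represents a process up to a random time by a change of measure and a randomized stopping time. For general processes, Millar (1978) proved that the path after a minimum is Markovian; see also Getoor (1979). Its entrance law can be expressed through an exit system [Maisonneuve (1975)], but this does not exhibit it as a conditioning.

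Kersting and Memişoğlu announced a continuous-time sequel. Lecture slides by Kersting, on joint work with Memişoğlu and Pitman, treat the pre-maximum piece for multidimensional diffusions. We have seen only part of this material, and claim no priority for the pre-maximum identity when $h$ is harmonic.

In this paper we prove the whole decomposition for arbitrary Borel right processes and arbitrary excessive functions. The main new tool is a differentiation theorem at the time of a maximum.

Let $X$ be a Borel right process with state space $S_0$, cemetery $\Delta$ and lifetime $\zeta$, and fix $o\in S_0$. If $X$ is a Hunt process, let $S=S_0\cup\{\Delta\}$. In general, let $S$ be a Ray–Knight compactification of this set. In both cases $S$ is a Polish space, with metric $d$ say, and there is a Borel family $(\mathbf P_x)_{x\in S}$ of laws on the Skorokhod space $D$ of càdlàg paths in $S$. With $(\mathcal F_t)$ the usual augmentation under $\mathbf P_o$ and $\theta_t$ the shift, we have on $\{\rho<\infty\}$

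$$\mathbf P_o(\theta_\rho X\in\cdot\mid\mathcal F_\rho)=\mathbf P_{X_\rho}\qquad\text{for stopping times }\rho,\tag{1}$$

$$\mathbf P_o(\theta_\rho X\in\cdot\mid\mathcal F_{\rho-})=\mathbf P_{X_{\rho-}}\qquad\text{for predictable times }\rho>0\tag{2}$$

[Getoor (1975) and Sharpe (1988)].

Let $h$ be excessive with $0<h(o)<\infty$, and put $h=0$ off $S_0$. Then $h(X)$ is a right-continuous $\mathbf P_o$-supermartingale. Since $h$ is nearly Borel, we replace it, if necessary, by a Borel function that agrees with it along $\mathbf P_o$-almost all paths. The *$h$-process* started at $o$ is a right-continuous process $\hat X$, with lifetime $\hat\zeta$, such that

$$\mathbb E[\Phi(\hat X);\rho(\hat X)<\hat\zeta]=h(o)^{-1}\,\mathbf E_o[\Phi(X)h(X_\rho);\rho<\infty].\tag{3}$$

Here $\rho$ is any stopping time of the right-continuous natural filtration, and $\Phi\ge0$ is measurable at time $\rho$ [Sharpe (1988), Section 62].

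We next describe how paths are cut. Let $f:S\to[-\infty,\infty]$ be Borel, with $f(o)$ finite and $f(\Delta)\le f(o)$. For a path $w$ along which $f$ is right-continuous, put

$$M_t=\sup_{s\le t}f(w_s),\qquad M_{0-}=-\infty,\qquad H=\sup_t f(w_t).$$

(Using rational times, these extend to measurable functionals of all paths.) Given $w$ with $w_0=o$ and a level $y\in(f(o),\infty]$, define

$$m=\sup\{M_t:M_t\le y\},\qquad T=\inf\{t:M_t\ge m\}.$$

Suppose $T<\infty$. The cut is of *jump type* if $M_{T-}<m$, and of *limit type* if $M_{T-}=m$. Its *endpoint* is

$$\xi=\begin{cases}w_T&\text{for jump type},\\ w_{T-}&\text{for limit type},\end{cases}$$

with $\xi=\Delta$ should the limit fail to exist. The *initial piece* $\Lambda(w,y)$ consists of $T$, of $(w_t)_{t<T}$ and, if $T<\infty$, of the type and the endpoint. It determines $m$. For the path $X$ and $y=\infty$ we have $m=H$, and we write $\tau$ in place of $T$. Thus $\tau$ is the first time at which the running maximum takes its final value.

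Finally, let $x\in S$ and $m\in\mathbb R$ be such that $\mathbf P_x(H\le m+\varepsilon)>0$ for all $\varepsilon>0$. We write

$$\mathbf Q_{x,m}=\lim_{\varepsilon\downarrow0}\mathbf P_x(\,\cdot\mid H\le m+\varepsilon)$$

if $\mathbf Q_{x,m}$ is a law on $D$ and the finite-dimensional distributions converge weakly at all times outside a countable set. When $\mathbf P_x(H\le m)>0$, this is ordinary conditioning on $\{H\le m\}$.

THEOREM 2 (Decomposition of a Markov process). *Let $h$ be excessive with $0<h(o)<\infty$, and take $f=h$. Let $\hat X$ be the $h$-process started at $o$, and let $Y$ be independent with $\mathbb P(Y>y)=h(o)/y$ for $y\ge h(o)$. Denote by $\hat m$, $T$ and $\hat\xi$ the level, time and endpoint of the cut of $\hat X$ at $Y$.*

(i) *$\Lambda(\hat X,Y)$ has the same law as $\Lambda(X,\infty)$ under $\mathbf P_o$.*

(ii) *The limit $\mathbf Q_{\hat\xi,\hat m}$ exists a.s. on $\{T<\infty\}$. If $\check X$ has this conditional law given $(\hat X,Y)$, then*

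$$\bar X_t:=\begin{cases}\hat X_t,&t<T,\\ \check X_{t-T},&t\ge T,\end{cases}$$

*has law $\mathbf P_o$.*

For Borel $h$, the $h$-process is itself a Borel right process on $\{0<h<\infty\}$, with laws $\mathbf P^h_x$. It has a decomposition at the minimum of $h$. In the next statement, left limits and weak limits refer to a Ray–Knight compactification of the $h$-process.

THEOREM 3 (Dual decomposition). *Let $h$ be Borel and excessive, with $0<h(o)<\infty$. Let $X^*$ have law $\mathbf P_o$, and let $U$ be independent and uniform on $(0,h(o))$. Put*

$$N_t=\inf_{s\le t}h(X^*_s),\qquad I=\inf\{N_t:N_t\ge U\},\qquad T^*=\inf\{t:N_t\le I\}.$$

*On $\{T^*<\infty\}$, let $\xi^*=X^*_{T^*}$ if $T^*=0$ or $N_{T^*-}>I$, and $\xi^*=X^*_{T^*-}$ otherwise. Then*

$$\lim_{\varepsilon\downarrow0}\mathbf P^h_{x}\big(\,\cdot\mid h(X_t)\ge a-\varepsilon\text{ for all }t<\zeta\big)$$

*exists a.s. at $(x,a)=(\xi^*,I)$. Following $X^*$ before $T^*$, and a process with this law from $T^*$ on, gives a process with law $\mathbf P^h_o$.*

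The description of the second piece does not require excessivity. It holds at the maximum of any function, and supplies the entrance law in Millar's theorem.

THEOREM 4 (The path after a maximum). *Suppose that $f(X)$ is $\mathbf P_o$-a.s. right-continuous and bounded above. Then the following holds a.s. on $\{\tau<\infty\}$, with $m=H(X)$.*

(i) *The limit $\mathbf Q_{\xi,m}$ exists, and it is the conditional law of $\theta_\tau X$ given $\Lambda(X,\infty)$. If it is carried by paths starting at $\xi$, as is the case when $X$ is continuous, then the convergence holds in the Skorokhod topology.*

(ii) *For fixed $t>0$, given $\Lambda(X,\infty)$ and $(X_{\tau+s})_{s\le t}$, the law of $\theta_{\tau+t}X$ is $\mathbf P_{X_{\tau+t}}(\,\cdot\mid H\le m)$. Here the conditioning event has positive probability.*

One may ask whether the first piece can also be produced for other functions $f$, using some other Markov process and some other independent level. If all levels are accessible, the answer is that the construction of Theorem 2 is essentially the only one. Write $\sigma_a=\inf\{t:f(w_t)>a\}$.

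THEOREM 5 (Characterization). *Let $f$ be as in Theorem 4. Let $(\mathbf P'_x)$ be a second Borel right process on $S_0$, with paths right-continuous in $S$. Suppose that for both processes, and from every $x\in S_0$,*

- *$f$ is right-continuous along the path and bounded above on compact subsets of $[0,\zeta)$;*
- *$\sigma_a<\infty$ with positive probability for every $a\in\mathbb R$.*

*Let $X'$ have law $\mathbf P'_o$. Let $Y'$ be independent, with a continuous distribution on $(f(o),\infty)$ and tail $G(y)=\mathbb P(Y'>y)$.*

*Then $\Lambda(X',Y')$ has the law of $\Lambda(X,\infty)$ if and only if there is a Borel function $h\ge0$, with $h(o)=1$ and $h(\Delta)=0$, such that $X'$ is an $h$-process in the sense of* (3) *and, for every $a\ge f(o)$,*

$$h(X_{\sigma_a})\,G(f(X_{\sigma_a}))=1\qquad\mathbf P_o\text{-a.s. on }\{\sigma_a<\infty\}.\tag{4}$$

*In this case $h(X)$ is a $\mathbf P_o$-supermartingale.*

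REMARK 1 (Discrete time). For chains, every finite cut is of jump type. The arguments needed for this case use no topology. Hence Theorem 1 holds on any measurable state space for all superharmonic $h$, with $\hat X$ killed at the defect of its kernel.

REMARK 2 (Sharpness). The endpoint cannot be replaced by $\hat X_T$. A period of continuous increase of $h(\hat X)$ may end with a jump over $Y$, and that jump must be discarded. Section 4.3 shows that $\mathbf Q_{x,m}$ need not exist at every point, and that Skorokhod convergence fails in general.

Section 2 contains the proofs. Section 3 determines when $T$ can be read off from a bounded stretch of $\hat X$, and Section 4 gives examples.

**2. Proof of the main results.** We start with the initial piece. As in Kersting and Memişoğlu (2004), the argument is a change of measure at first passage times. Let $\Pi_a=(\sigma_a,w_{\cdot\wedge\sigma_a})$, defined on $\{\sigma_a<\infty\}$. By right-continuity, $f(w_{\sigma_a})=M_{\sigma_a}$ on this event. Throughout, $f$ is as in Theorem 4.

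LEMMA 6. *Let $X'$ be a right-continuous process started at $o$, with $f(X')$ right-continuous. Let $Y'$ be independent, with a continuous distribution on $(f(o),\infty)$ and tail $G$. Then $\Lambda(X',Y')$ has the law of $\Lambda(X,\infty)$ if and only if*

$$\mathbf E_o[\Phi(\Pi_a);\sigma_a<\infty]=\mathbb E[\Phi(\Pi'_a)\,G(f(X'_{\sigma'_a}));\sigma'_a<\infty]\tag{5}$$

*for all $a\ge f(o)$ and all measurable $\Phi\ge0$. Primes denote functionals of $X'$.*

PROOF. Let $m'$ be the level of the cut of $X'$ at $Y'$. If $m'>a$, then $\sigma'_a<\infty$ and $M'_{\sigma'_a}\le Y'$. Conversely, if $\sigma'_a<\infty$ and $M'_{\sigma'_a}<Y'$, then right-continuity gives $m'>a$. The event $\{M'_{\sigma'_a}=Y'\}$ is null. So (5) is equivalent to

$$\mathbf E_o[\Phi(\Pi_a);H>a]=\mathbb E[\Phi(\Pi'_a);m'>a].\tag{6}$$

For $a<f(o)$, (6) is trivially true.

Consider any cut, with level $m$ and time $T$, and let $a\uparrow m$ with $a<m$. For jump type, $\sigma_a=T$ eventually. For limit type, and also if $T=\infty$, we have $\sigma_a<T$ and $\sigma_a\uparrow T$. In particular, on $\{m>a\}$ the variable $\Pi_a$ is a function of the initial piece. This proves that (6) is necessary.

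Now assume (6). For $a<b$, $\Pi_a$ is a function of $\Pi_b$ on $\{\sigma_b<\infty\}$. Subtracting (6) at $b$ from (6) at $a$ gives

$$\mathbf E_o[\Phi(\Pi_a);a<H\le b]=\mathbb E[\Phi(\Pi'_a);a<m'\le b].$$

Let $a_n$ and $a'_n$ be the largest multiples of $2^{-n}$ strictly below $H$ and $m'$, respectively. Then $(a_n,\Pi_{a_n})$ and $(a_n',\Pi'_{a'_n})$ have the same law. Each term of these sequences determines the preceding ones, so the whole sequences have the same law.

By the previous paragraph, the initial piece is one and the same measurable function of the sequence in both cases. Its duration is $\lim\sigma_{a_n}$, and the cut is of jump type exactly when $\sigma_{a_n}$ is eventually constant. This proves sufficiency. It also shows that, for limit type, the left limit defining the endpoint of $X'$ exists a.s., because it does so for $X$. $\square$

We turn to the second piece. The next two lemmas use only that $M$ is an adapted, right-continuous, nondecreasing real process under $\mathbf P_o$. Let

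$$L=\{(\omega,t):t>0,\ M_s<M_{t-}\text{ for all }s<t\},\qquad C=\{0<\tau<\infty,\ M_{\tau-}=H\}.$$

The set $L$ is predictable, since rational $s$ suffice in its definition. The event $C$ says that the cut is of limit type. Note that

$$t\in L\ \Rightarrow\ t\le\tau,\qquad\quad t\in L\text{ and }M_{t-}=H\ \iff\ C\text{ occurs and }\tau=t.\tag{7}$$

For a predictable set $B$, put $C_B=C\cap\{\tau\in B\}$ and $\nu(B)=\mathbf P_o(C_B)$. This defines a finite measure on the predictable $\sigma$-field, carried by $L$.

Call a predictable set *compact* if all its sections are compact subsets of $(0,\infty)$. The debut of such a set is a predictable time, and belongs to the set when finite [Dellacherie and Meyer (1978), Chapter IV].

The measure $\nu$ is inner regular with respect to compact predictable sets. Indeed, a rectangle $A\times(r,s]$ with $A\in\mathcal F_r$ is the union of the compact predictable sets $A\times[r+1/n,s]$. Also, the sets that can be approximated from inside form a class closed under countable unions and countable intersections. The monotone class theorem gives the claim.

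For a bounded random variable $V$ and rational $\varepsilon>0$, let $V^\varepsilon$ be a version of the predictable projection of the process $V\,1_{\{H\le M_{t-}+\varepsilon\}}$. Thus, for predictable times $\rho>0$,

$$V^\varepsilon_\rho=\mathbf E_o[V1_{\{H\le M_{\rho-}+\varepsilon\}}\mid\mathcal F_{\rho-}]\qquad\text{on }\{\rho<\infty\}.$$

The key step is a covering argument of Vitali type, in which the covering intervals are chosen by stopping times. Differentiation on the predictable $\sigma$-field goes back to Airault and Föllmer (1974). Here the increments are taken in the level rather than in time.

LEMMA 7. *Let $B\subset L$ be predictable. Suppose that at each point of $B$ we have $V^\varepsilon\ge0$ for arbitrarily small rational $\varepsilon>0$. Then $\mathbf E_o[V;C_B]\ge0$.*

PROOF. By inner regularity we may assume that $B$ is compact. Fix $\delta>0$. The sets $\{V^\varepsilon\ge0\}$ with rational $\varepsilon\le\delta$ cover $B$. Hence there are a finite set $\Theta\subset\mathbb Q\cap(0,\delta]$ and a compact predictable set $B'\subset B$ such that

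$$\nu(B\setminus B')<\delta,\qquad B'\subset\bigcup_{\varepsilon\in\Theta}\{V^\varepsilon\ge0\}.$$

On $B'$, let $e$ be the smallest $\varepsilon\in\Theta$ with $V^\varepsilon\ge0$. This is a predictable process.

Let $\rho_1$ be the debut of $B'$. Given $\rho_i$, put on $\{\rho_i<\infty\}$

$$b_i=M_{\rho_i-}+e_{\rho_i},\qquad\gamma_i=\inf\{t\ge\rho_i:M_t>b_i\},$$

and put $\gamma_i=\infty$ elsewhere. Choose a constant $\eta_i>0$ with

$$\mathbf P_o(\gamma_i<\tau<\gamma_i+\eta_i)<2^{-i}\delta.$$

Let $\rho_{i+1}$ be the debut of $B'\cap[\gamma_i+\eta_i,\infty)$. Since $\gamma_i+\eta_i$ is a predictable time, this set is compact and predictable. So all the $\rho_i$ are predictable times.

Consider the events $A_i=\{\rho_i<\infty,\ H\le b_i\}$. On $A_i$ we have $\gamma_i=\infty$, so that $\rho_j=\infty$ for all $j>i$. Thus the $A_i$ are disjoint. Moreover,

$$\mathbf E_o[V;A_i]=\sum_{\varepsilon\in\Theta}\mathbf E_o[V^\varepsilon_{\rho_i};\rho_i<\infty,\ e_{\rho_i}=\varepsilon]\ge0.$$

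Therefore $A=\bigcup_iA_i$ satisfies $\mathbf E_o[V;A]\ge0$. It remains to show that $A$ is close to $C_B$.

Let $\beta$ be the last point of the section of $B$, when this section is nonempty. Then

$$A\subset C^\delta:=\{B\ne\emptyset,\ H\le M_{\beta-}+\delta\}.$$

By (7), $C^\delta$ decreases to $C_B$ as $\delta\downarrow0$.

Conversely, suppose that $C_{B'}$ occurs. Then $\rho_1\le\tau$. Whenever $\rho_{i+1}<\infty$, we have $M_{\rho_{i+1}-}>M_{\rho_i-}+\min\Theta$. Since $H<\infty$, there is a last finite $\rho_i$. If $A_i$ fails for this $i$, then $M_{\tau-}=H>b_i$, so that $\gamma_i<\tau$. Also $\tau<\gamma_i+\eta_i$, because $\tau\in B'$ and $\rho_{i+1}=\infty$. By the choice of the $\eta_i$, it follows that $\mathbf P_o(C_{B'}\setminus A)\le\delta$. Altogether,

$$\mathbf P_o(A\,\triangle\,C_B)\le2\delta+\mathbf P_o(C^\delta\setminus C_B).$$

The right-hand side tends to $0$ with $\delta$, and $V$ is bounded. $\square$

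Write $p^\varepsilon$ for $V^\varepsilon$ when $V=1$, choosing versions that are nonnegative and nondecreasing in $\varepsilon$. For a bounded random variable $W$, let $k^W$ be a predictable density of the measure $B\mapsto\mathbf E_o[W;C_B]$ with respect to $\nu$.

LEMMA 8 (Differentiation). *Almost everywhere with respect to $\nu$, all $p^\varepsilon$ are positive, and $W^\varepsilon/p^\varepsilon\to k^W$ as $\varepsilon\downarrow0$ through the rationals.*

PROOF. Let $N\subset L$ be the set where some $p^\varepsilon$ vanishes. At each of its points, $p^\varepsilon=0$ for all small $\varepsilon$. Lemma 7 with $V=-1$ gives $\nu(N)=0$.

For rational $\lambda$, let

$$B=(L\setminus N)\cap\Big\{k^W<\lambda<\limsup_{\varepsilon\downarrow0}W^\varepsilon/p^\varepsilon\Big\}.$$

Lemma 7 applies to $V=W-\lambda$, with $V^\varepsilon=W^\varepsilon-\lambda p^\varepsilon$. It gives $\int_B(k^W-\lambda)\,d\nu\ge0$, which forces $\nu(B)=0$. Thus the upper limit is at most $k^W$ almost everywhere. Apply the same argument to $-W$. $\square$

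PROOF OF THEOREM 4. Write $\Lambda=\Lambda(X,\infty)$.

*Step 1: elementary conditionings.* For a stopping time $\rho$,

$$\{\tau\le\rho<\infty\}=\{\rho<\infty,\ H(\theta_\rho X)\le M_\rho\}.$$

By (1), given $\mathcal F_\rho$ and this event, $\theta_\rho X$ has law $\mathbf P_{X_\rho}(\,\cdot\mid H\le m)$ with $m=M_\rho=H(X)$, and the conditioning event has positive probability.

Let $\rho$ run through $0$ and a sequence of stopping times that exhausts the jumps of $M$. For each of these, the event above is $\{\tau=\rho<\infty\}$, and on it $\Lambda$ agrees with an $\mathcal F_\rho$-measurable variable. So for cuts of jump type, the conditional law of $\theta_\tau X$ given $\Lambda$ is $\mathbf P_\xi(\,\cdot\mid H\le m)$.

For (ii), consider the times $s\ge t$ such that $M_{s-t}=M_s$ and $M_u<M_s$ for all $u<s-t$. They form a progressive set whose points are at least $t$ apart, so they are enumerated by stopping times $\rho_1<\rho_2<\cdots$. If $\tau<\infty$, then $\tau+t$ is one of them, and

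$$\{\tau\le\rho_j<\infty\}=\{\tau+t=\rho_j<\infty\}.$$

The same argument now proves (ii).

*Step 2: cuts of limit type.* For a path $w$, a level $m$ and a point $x$, put

$$\tau_m(w)=\inf\{s:m\vee M_s(w)\ge H(w)\},\qquad r_{x,m}(w)=\sup_{s<\tau_m(w)}d(w_s,x).$$

Here $\sup\emptyset=0$, and $\theta_\infty w$ will denote some fixed path. By (7),

$$\tau=t+\tau_{M_{t-}}(\theta_tX)\qquad\text{for }t\in L.\tag{8}$$

For a bounded Borel function $g$ on $S\times\mathbb R\times D$, put

$$g_\varepsilon(x,m)=\mathbf E_x[g(x,m,X)\mid H\le m+\varepsilon].$$

We have $\{H\le M_{t-}+\varepsilon\}=\{H(\theta_tX)\le M_{t-}+\varepsilon\}$. So (2) shows that $p^\varepsilon_t$ equals $\mathbf P_x(H\le m+\varepsilon)$ at $(x,m)=(X_{t-},M_{t-})$. Likewise, the predictable projection of

$$g(X_{t-},M_{t-},\theta_tX)\,1_{\{H\le M_{t-}+\varepsilon\}}$$

is $p_t^\varepsilon\,g_\varepsilon(X_{t-},M_{t-})$. By Lemma 8, $g_\varepsilon(\xi,H)$ is therefore well defined a.s. on $C$.

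Suppose that $W\le g(X_{t-},M_{t-},\theta_tX)$ on a predictable set $B\subset L$. Predictable projection is monotone and commutes with multiplication by $1_B$, so Lemma 8 gives

$$\liminf_{\varepsilon\downarrow0}g_\varepsilon(\xi,H)\ge k^W_\tau\qquad\text{a.s. on }C_B.\tag{9}$$

The restriction to rational $\varepsilon$ can be dropped, since $g_\varepsilon$ is right-continuous in $\varepsilon$. We apply (9) twice.

First, let $F$ be bounded and continuous on $D$. Take $W=F(\theta_\tau X)$, $g=F(\theta_{\tau_m}w)$ and $B=L$. By (8), the hypothesis of (9) holds with equality, for both $F$ and $-F$. So $g_\varepsilon(\xi,H)\to k^W_\tau$ a.s. on $C$.

On $C$, every measurable function of $\Lambda$ is the value at $\tau$ of a predictable process, and the limit just obtained is a function of $\Lambda$. Hence this limit equals $\mathbf E_o[F(\theta_\tau X)\mid\Lambda]$ on $C$. Let $F$ run through a countable convergence-determining class. We find that, a.s. on $C$, the law of $\theta_{\tau_m}X$ under $\mathbf P_\xi(\,\cdot\mid H\le m+\varepsilon)$, with $m$ the observed maximum, converges weakly on $D$ to the conditional law of $\theta_\tau X$ given $\Lambda$.

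Second, for rational $q,\delta>0$, take $B=L\cap(q,\infty)$ and

$$W=1\{q<\tau<q+\delta,\ d(X_s,X_q)\le\delta\text{ for }q\le s<\tau\},\qquad g=1\{\tau_m<\delta,\ r_{x,m}\le2\delta\}.$$

The hypothesis of (9) follows from (8) and the triangle inequality. The variable $W$ is the value at $\tau$ of a predictable process, so $k_\tau^W=W$ a.s. on $C$. Since $X$ has a left limit at $\tau$, for each outcome in $C$ and each $\delta$ some rational $q$ gives $W=1$. Thus $g_\varepsilon(\xi,H)\to1$ a.s. on $C$, for every rational $\delta$.

*Step 3: conclusion.* Let $\Gamma$ be the set of all $(x,m)$ for which the laws $\mathbf P_x(\,\cdot\mid H\le m+\varepsilon)$ are defined and, under these laws as $\varepsilon\downarrow0$,

- $\tau_m\to0$ and $r_{x,m}\to0$ in probability;
- $\theta_{\tau_m}X$ converges in law on $D$, to $\kappa_{x,m}$ say.

Rational $\varepsilon$ suffice, and the laws on $D$ form a Polish space. So $\Gamma$ is a Borel set and $\kappa$ is a Borel kernel on it. By Steps 1 and 2, a.s. on $\{\tau<\infty\}$ we have $(\xi,H)\in\Gamma$, and $\kappa_{\xi,H}$ is the conditional law of $\theta_\tau X$ given $\Lambda$. (For jump type, note that $\tau_m=0$ on $\{H\le m\}$.)

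Fix $(x,m)\in\Gamma$ and $\varepsilon_n\downarrow0$. By Skorokhod's representation we may realize the $n$th conditioned path in two parts. The first has length $t_n\to0$ and stays within a distance $o(1)$ of $x$. The second is a path $w^n$, where $w^n\to w$ in $D$ and $w$ has law $\kappa_{x,m}$.

At every continuity point $t>0$ of $w$ we have $w^n_{t-t_n}\to w_t$. All but countably many $t$ are a.s. continuity points, so $\mathbf Q_{x,m}$ exists and equals $\kappa_{x,m}$. If $w_0=x$, then the first part can be absorbed by a time change tending to the identity, and the whole paths converge to $w$ in $D$. $\square$

PROOF OF THEOREM 2. The process $h(X)$ is a nonnegative right-continuous supermartingale, so it is a.s. bounded. By (3), $h(\hat X)$ is right-continuous as well.

Take $G(y)=h(o)/y$ for $y\ge h(o)$. For $a\ge h(o)$, a passage above $a$ can only occur during the lifetime, and $h(o)\le h(X_{\sigma_a})<\infty$. So (3), applied with $\rho=\sigma_a$ to the functional $\Phi(\Pi_a)G(h(w_{\sigma_a}))$, is exactly (5). Lemma 6 gives (i).

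In particular, $(\hat\xi,\hat m)\in\Gamma$ a.s. on $\{T<\infty\}$, so that $\mathbf Q_{\hat\xi,\hat m}$ exists and is measurable. By Theorem 4, the pair $(\Lambda(\hat X,Y),\check X)$ has the same law as $(\Lambda(X,\infty),\theta_\tau X)$. Concatenating the two pieces gives (ii). $\square$

PROOF OF THEOREM 3. Let $S^h=\{0<h<\infty\}$, and let $P_t$ and $P_t^h$ be the two semigroups. For $x\in S^h$,

$$P^h_t(1/h)(x)=P_t(x,S^h)/h(x).$$

This increases to $1/h(x)$ as $t\downarrow0$, so $1/h$ is excessive for the $h$-process. The corresponding transform has semigroup $P_t(x,dy)1_{S^h}(y)$. It is therefore $X$ killed when $h(X)$ reaches $0$.

Since $U>0$, this killing does not affect the cut. Moreover $\mathbb P(1/U>y)=h(o)^{-1}/y$ for $y\ge1/h(o)$. Now apply Theorem 2 to the $h$-process, the function $1/h$ and the level $1/U$. $\square$

PROOF OF THEOREM 5. Conditions (3) and (4) together give (5), so they are sufficient by Lemma 6.

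Conversely, assume (5). Since $\mathbf P_o(\sigma_a<\infty)>0$ for all $a$, the function $G$ is strictly positive. For integers $n>f(o)$, the Borel functions

$$u_n(x)=\mathbf P_x(\sigma_n<\infty),\qquad u'_n(x)=\mathbf E'_x[G(f(X_{\sigma_n}));\sigma_n<\infty]$$

are therefore strictly positive on $S_0$. Put $h_n=u_n/u_n'$ and $h=\limsup_n h_n$ on $S_0$, and $h=0$ elsewhere.

Let $\rho$ and $\Phi$ be as in (3). On $\{\sigma_n<\infty\}$, the variable $\Phi1_{\{\rho<\sigma_n\wedge\zeta\}}$ is a function of $\Pi_n$. So (5) and the strong Markov property of both processes at $\rho$ give

$$\mathbf E_o[\Phi\,u_n(X_\rho);\rho<\sigma_n\wedge\zeta]=\mathbf E'_o[\Phi\,u'_n(X_\rho);\rho<\sigma_n\wedge\zeta].$$

Replacing $\Phi$ by $\Phi/u'_n(X_\rho)$, we obtain

$$\mathbf E'_o[\Phi;\rho<\sigma_n\wedge\zeta]=\mathbf E_o[\Phi\,h_n(X_\rho);\rho<\sigma_n\wedge\zeta].$$

The events $\{\rho<\sigma_n\wedge\zeta\}$ increase with $n$. By uniqueness of densities, $h_j(X_\rho)=h_n(X_\rho)$ a.s. on the $n$th event for all $j\ge n$. So $h_n$ may be replaced by $h$. By local boundedness, the union of these events is $\{\rho<\zeta\}$ under both laws. Hence

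$$\mathbf E'_o[\Phi;\rho<\zeta]=\mathbf E_o[\Phi\,h(X_\rho);\rho<\infty].$$

The choice $\rho=0$ gives $h(o)=1$, so this is (3). The choice $\rho=\sigma_a$, compared with (5), gives (4). Finally, let $s<t$ and let $A$ be an event observed by time $s$. Then

$$\mathbf E_o[h(X_t);A]=\mathbf P'_o(A,\,t<\zeta)\le\mathbf P'_o(A,\,s<\zeta)=\mathbf E_o[h(X_s);A],$$

which is the supermartingale property. $\square$

**3. Detecting the splitting time.** We return to the setting of Theorem 2. The time $T$ is in general not a stopping time. It is bounded by the stopping time

$$\tau_d=\hat\zeta\wedge\inf\{t:\hat M_t>Y\},$$

where $\hat M$ is the running maximum of $h(\hat X)$. Almost surely no jump of $\hat M$ ends exactly at $Y$. Hence $\hat m=\sup_{t<\tau_d}\hat M_t$, and the initial piece is determined by $(\hat X_t)_{t<\tau_d}$.

For random walks, such constructions are used to sample the maximum exactly [Ensor and Glynn (2000)]. Kersting and Memişoğlu (2004) give a criterion for the level to be crossed when $h$ is harmonic. The following formula extends it.

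PROPOSITION 9. *For all $t\ge0$,*

$$\mathbb P(\tau_d>t)=\mathbf E_o\big[h(X_t)/M_t\big].$$

*In particular, $\tau_d<\infty$ a.s. if and only if $h(X_t)\to0$ $\mathbf P_o$-a.s.*

PROOF. Up to a null set, $\{\tau_d>t\}=\{t<\hat\zeta,\ \hat M_t<Y\}$. Given $\hat X$, the event $\{\hat M_t<Y\}$ has probability $h(o)/\hat M_t$. So the formula follows from (3). As $t\to\infty$, its right-hand side tends to $\mathbf E_o[\lim_th(X_t)/H]$ by bounded convergence, and $H<\infty$ a.s. $\square$

**4. Examples: Lévy processes and a counterexample.** In the first two examples $h$ is continuous, with values in $[0,\infty]$. Then $H=h(\xi)$ for both types of cut, so only the laws $\mathbf Q_{x,h(x)}$ are needed.

4.1. *Lévy processes drifting to $-\infty$.* Let $X$ be a real Lévy process with $X_t\to-\infty$, and let $o=0$.

If $\mathbf E_0e^{\theta X_1}\le1$ for some $\theta>0$, take $h(x)=e^{\theta x}$. Then $\hat X$ is the Esscher transform of $X$, killed at rate $-\log\mathbf E_0e^{\theta X_1}$. On the scale of $X$, the level is exponential with rate $\theta$. For Brownian motion with drift and $\mathbf E_0e^{\theta X_1}=1$, this is Williams' theorem.

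No moment condition is needed, however. Let $\varphi$ be bounded, continuous and strictly increasing with $\varphi(-\infty)=0$, and put

$$h(x)=\mathbf E_x\varphi\Big(\sup_tX_t\Big).$$

Then $P_th(x)=\mathbf E_x\varphi(\sup_{s\ge t}X_s)$, which increases to $h(x)$ as $t\downarrow0$. So $h$ is excessive. It is also continuous and strictly increasing, with $h(-\infty)=0$. Theorem 2 thus decomposes every such process at its supremum, and $\tau_d<\infty$ a.s. by Proposition 9.

Since $\mathbf Q_{x,h(x)}$ exists for some $x$, translation invariance shows that it exists for all $x$. We recover the process conditioned to stay negative, as in Bertoin (1993) and Chaumont and Doney (2005), without distinguishing cases according to regularity.

4.2. *The point of closest reach.* Let $X$ be an isotropic $\alpha$-stable process in $\mathbb R^d$, where $0<\alpha\le2$ and $\alpha<d$, and let $o\ne0$. The function $h(x)=|x|^{\alpha-d}$ is a multiple of the Green function. It is excessive, but does not satisfy $P_th=h$. The process $\hat X$ is $X$ conditioned to be absorbed at the origin. The radius $R=Y^{-1/(d-\alpha)}$ satisfies

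$$\mathbb P(R<r)=(r/|o|)^{d-\alpha},\qquad0<r\le|o|.$$

To construct $X$, run $\hat X$ until it first enters the ball of radius $R$, and cut it at its closest approach to the origin before that time. Then continue with $X$ conditioned to come no closer. By scaling and isotropy, this conditioned law exists from every point $x\neq0$.

In contrast with the decomposition of Kyprianou, Motala and Rivero (2023), the law of the point of closest reach need not be known in advance. It is produced by the construction.

4.3. *The exceptional set.* Fix a Borel set $A\subset\mathbb R$. Let $X$ move to the right at unit speed. At an independent exponential time of rate $1$ it jumps to one of two traps: to the first if its position lies in $A$, and to the second otherwise. This is a Hunt process. The function $h$ equal to $e^x$ on the line and to $0$ at the traps is harmonic.

Here $\hat X_t=o+t$ and $T=\log Y-o$. The process $\hat X$ is continuous, whereas $\bar X$ jumps at $T$. Under $\mathbf P_x(\,\cdot\mid H\le e^{x+\eta})$, the first trap is reached with probability

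$$\frac1{1-e^{-\eta}}\int_0^\eta1_A(x+s)\,e^{-s}\,ds.$$

So $\mathbf Q_{x,h(x)}$ exists if and only if $A$ has a right density at $x$. Theorem 4 therefore contains Lebesgue's density theorem, and its exceptional set cannot be removed. Moreover, the limit starts in a trap while the approximating paths start at $x$, so the convergence does not hold in the Skorokhod topology.

## REFERENCES

Airault, H. and Föllmer, H. (1974). Relative densities of semimartingales. *Invent. Math.* **27** 299–327.

Bertoin, J. (1993). Splitting at the infimum and excursions in half-lines for random walks and Lévy processes. *Stochastic Process. Appl.* **47** 17–35.

Chaumont, L. (1996). Conditionings and path decompositions for Lévy processes. *Stochastic Process. Appl.* **64** 39–54.

Chaumont, L. and Doney, R. A. (2005). On Lévy processes conditioned to stay positive. *Electron. J. Probab.* **10** 948–961.

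Dellacherie, C. and Meyer, P.-A. (1978). *Probabilities and Potential.* North-Holland, Amsterdam.

Ensor, K. B. and Glynn, P. W. (2000). Simulating the maximum of a random walk. *J. Statist. Plann. Inference* **85** 127–135.

Fitzsimmons, P. J. (2013). Excursions above the minimum for diffusions. arXiv:1308.5189.

Getoor, R. K. (1975). *Markov Processes: Ray Processes and Right Processes.* Lecture Notes in Math. **440**. Springer, Berlin.

Getoor, R. K. (1979). Splitting times and shift functionals. *Z. Wahrsch. Verw. Gebiete* **47** 69–81.

Kardaras, C. (2015). On the stochastic behaviour of optional processes up to random times. *Ann. Appl. Probab.* **25** 429–464.

Kersting, G. Path decomposition of Markov processes. Lecture slides on joint work with K. Memişoğlu and J. Pitman. people.bath.ac.uk/ak257/englander-kersting/Goetz.pdf.

Kersting, G. and Memişoğlu, K. (2004). Path decompositions for Markov chains. *Ann. Probab.* **32** 1370–1390.

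Kyprianou, A. E., Motala, M. and Rivero, V. (2023). Williams' path decomposition for self-similar Markov processes in $\mathbb R^d$. arXiv:2311.02375.

Maisonneuve, B. (1975). Exit systems. *Ann. Probab.* **3** 399–411.

Millar, P. W. (1978). A path decomposition for Markov processes. *Ann. Probab.* **6** 345–348.

Nikeghbali, A. and Yor, M. (2006). Doob's maximal identity, multiplicative decompositions and enlargements of filtrations. *Illinois J. Math.* **50** 791–814.

Sharpe, M. (1988). *General Theory of Markov Processes.* Academic Press, Boston.

Williams, D. (1974). Path decomposition and continuity of local time for one-dimensional diffusions, I. *Proc. London Math. Soc. (3)* **28** 738–768.
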